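\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\perm}{\psi^{\mathrm{max}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Ordering Random Candidates via Many Vantage Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiset $V$ of $k$ points in $\RR^d$ orders a finite set by total distance to $V$. Alon, Defant, Kravitz, and Zhu proved that for fixed $d\ge2$ and fixed $k$, the largest number of such orderings of an $n$-element set is $\Theta(n^{2dk})$. Their upper bound carries a factor $2^{\Theta(k^2)}$. We determine the number of orderings of a random $n$-element set for all $k$ simultaneously. It is $\Theta(n^{2d}/k^{2d+1})^k$ until $k$ has order $n^{2d/(2d+1)}$. From then on it is $\exp(\Theta(n^{2d/(2d+1)}))$, even if the number of vantage points is unlimited. Thus $n$ random points in the plane have only $\exp(\Theta(n^{4/5}))$ orderings, far fewer than $n$ collinear points. We also show that after a polynomially small random perturbation, every set has $n^{O(k)}$ orderings in expectation.
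\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $d\ge2$, and let $C=\{c_1,\dots,c_n\}\subseteq\RR^d$ be a set of \emph{candidates}. A finite nonempty multiset $V\subseteq\RR^d$ of \emph{vantage points} gives each $x\in\RR^d$ the score $D_V(x)=\sum_{v\in V}\norm{x-v}$. If the candidates have distinct scores, we write $\Sigma_V^C$ for their list in order of increasing score, and we say that $V$ \emph{witnesses} this ordering. The orderings witnessed by multisets of size $k$ form a set $\Psi_k(C)$. We put $\psi_k(C)=|\Psi_k(C)|$ and $\Psi(C)=\bigcup_{k\ge1}\Psi_k(C)$, and we write $\perm_{d,k}(n)$ for the largest value of $\psi_k(C)$ with $|C|=n$.

The subject began in voting theory with Good and Tideman \cite{GT}, who computed $\perm_{d,1}(n)$; see also Zaslavsky \cite{Za}. Carbonero, Castellano, Gordon, Kulick, Ohlinger, and Schmitz \cite{CC} showed that $\psi_1$ attains its minimum on a collinear set, and they proposed studying several vantage points. Alon, Defant, Kravitz, and Zhu \cite{ADKZ} then proved that $\perm_{d,k}(n)=\Theta_{d,k}(n^{2dk})$. Their lower bound uses a special configuration with many scales, although they expected generic sets to do equally well up to a constant factor \cite[Section~4.1]{ADKZ}. Their upper bound comes from an analogue of Warren's theorem \cite{Wa} for sums of radicals. It contains the factor $2^{2dk^2}$, so it exceeds $n!$ once $k$ is a large multiple of $\sqrt{n\log n}$. For sums of radicals in one variable, Binyamini, Kiro, Logunov, Novikov, and Zakharov \cite{BK} recently removed the exponential loss responsible for this factor. Their methods do not cover several variables.

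Less is known about $\Psi(C)$. Every witnessed ordering is \emph{protrusive}, meaning that no candidate lies in the convex hull of its predecessors. It is shown in \cite{ADKZ} that $|\Psi(C)|=2^{n-1}$ for collinear sets, that $|\Psi(C)|=n!$ for the vertices of a vertex-transitive polytope, and that some six-point set has a protrusive ordering that is not witnessed. Beker \cite{Be} found such a set with five points.

We count the orderings of a random set over the entire range of $k$. Let $\mu$ be a probability measure on $\RR^d$ with bounded support and a bounded density that is bounded away from zero on some ball. The uniform measure on any convex body is an example. A \emph{random set} consists of $n$ independent samples from $\mu$. Put
\[
k_*=n^{2d/(2d+1)}.
\]

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $A=A(d,\mu,\delta)$ with the following property. If $n$ is large, then with probability at least $1-\delta$, a random set $C$ satisfies
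\[
\left(\frac{n^{2d}}{A\,k^{2d+1}}\right)^{k}\le\psi_k(C)\le\left(\frac{A\,n^{2d}}{k^{2d+1}}\right)^{k}
\qquad\text{for all }1\le k\le k_*.
\]
\end{theorem}

The case of fixed $k$ confirms the expectation of \cite{ADKZ} for random sets, and it contains their lower bound for $d\ge2$. Our second theorem says that the count saturates when $k$ reaches the order of $k_*$.

\begin{theorem}\label{thm:unlimited}
There are $a,A>0$, depending only on $d$ and $\mu$, such that with probability $1-o(1)$, a random set $C$ satisfies
\[
e^{ak_*}\le\psi_k(C)\le|\Psi(C)|\le e^{Ak_*}\qquad\text{for all }k\ge ak_*.
\]
\end{theorem}

So collinear sets, which include a minimizer for one vantage point, have exponentially more orderings than random sets when the vantage points are unlimited. It also follows that only an exponentially small fraction of the protrusive orderings of a random set are witnessed. Moreover, every witnessed ordering of a random set can be witnessed from $O(k_*)$ distinct locations (Theorem~\ref{thm:support}).

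The method applies near every configuration, in the sense of smoothed analysis \cite{ST}.

\begin{theorem}\label{thm:smoothed}
Let $0<\sigma\le1$. Start with any $n$ points in the unit ball, and obtain $C$ by moving each one independently to a uniformly random point within distance $\sigma$. Then $\EE\,\psi_k(C)\le(An^{4d}\sigma^{-2d^2})^k$ for all $k\ge1$, where $A=A(d)$.
\end{theorem}

For instance, if $\sigma=n^{-O(1)}$ and all $n!$ orderings occur with probability at least $1/2$, then $k=\Omega(n)$; the bound in \cite{ADKZ} gives $k=\Omega(\sqrt{n\log n})$. We do not settle the worst case without perturbation; see Question~\ref{q:max}.

Here is the source of the exponent $2d+1$. Spread $k$ vantage points at spacing $k^{-1/d}$. Moving one of them across its own cell changes $D_V/k$ by about $k^{-1-1/d}$ at about $n/k$ nearby candidates, and each of these passes about $nk^{-1-1/d}$ others in the ordering. This suggests $n^2k^{-2-1/d}$ distinguishable values for each of the $dk$ coordinates of $V$.

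Section~\ref{sec:entropy} proves a metric entropy estimate that takes the place of Warren's theorem. Section~\ref{sec:upper} deduces the upper bound in Theorem~\ref{thm:main}, as well as Theorem~\ref{thm:smoothed}. Sections~\ref{sec:lower}--\ref{sec:large} prove the lower bound, and Section~\ref{sec:unlimited} treats $\Psi(C)$. Unless we say otherwise, the constants in $O(\cdot)$, $\Omega(\cdot)$, $\Theta(\cdot)$, and $\lesssim$ depend only on $d$ and $\mu$. The expression $O(x)^k$ means $(O(x))^k$. We write $B$ for the closed unit ball and $u(x)=x/\norm{x}$.

\section{Metric entropy of sums of distances}\label{sec:entropy}

In this section all functions are defined on $B$, and diameters refer to the supremum norm. Vantage points may be arbitrarily distant and their effects may nearly cancel, so we first normalize $D_V$.

Call $v\in V$ \emph{near} if $\norm v\le2$ and \emph{far} otherwise. Let $W$ be the multiset of near points, and let $p=|W|$. Write the far points as $u_1/t_1,\dots,u_q/t_q$, where $\norm{u_j}=1$ and $0<t_j<1/2$. For a unit vector $u$ we have
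\begin{equation}\label{eq:far}
\norm{x-u/t}=1/t-u\cdot x+t\,h(x;u,t),\qquad h(x;u,t)=\frac{\norm{u-tx}-1+t\,u\cdot x}{t^2},
\end{equation}
and $h$ extends smoothly to $B\times S^{d-1}\times[0,1/2]$. Define $b=\sum_ju_j$ and $\beta=p+\sum_jt_j+\norm b$, and let
\[
g_V(x)=\frac1\beta\Bigl(-b\cdot x+\sum_jt_jh(x;u_j,t_j)\Bigr),\qquad f_V=\frac{D_W}{\beta}+g_V.
\]
Then $f_V-D_V/\beta$ is constant, so $f_V$ is convex and orders points as $D_V$ does. The functions $f_V$ are uniformly bounded, and the functions $g_V$ are uniformly bounded in $C^{3d}$.

In the plane, $f_V$ can resemble the square of a linear function. Such functions produce unusually many near-ties, so we will need a better estimate for them.

\begin{definition}
Let $0<\theta\le1$, with the standing convention that $\theta=1$ when $d\ge3$. We call $V$ \emph{$\theta$-flat} if some line $L$ meeting $B$ satisfies
\[
\sum_{v\in V}\frac{\dist(v,L)^2}{(1+\norm v)^3}\le\theta^{12}\beta .
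\]
\end{definition}

Every multiset is $1$-flat. Given $\theta$ and $\eps>0$, we write throughout this section
\[
m=(\theta\eps^{-d})^{1/(d+1)}.
\]
If $\eps\le\theta^4$, then $m\ge\eps^{-1/2}\ge\theta^{-2}$.

\begin{theorem}\label{thm:entropy}
There is $K=K(d)\ge1$ such that the following hold whenever $0<\eps\le\theta^4$.
\begin{enumerate}
\item[(a)] The functions $f_V$ with $V$ $\theta$-flat can be split into $e^{O(m)}$ classes of diameter at most $K\eps$.
\item[(b)] If $6\le k\le m$, then those with $|V|=k$ can be split into $\theta^{-13}O(m/k)^{(d+1)k}$ such classes.
\end{enumerate}
\end{theorem}

To \emph{record} a quantity to within $\gamma$ means to cut its range into sets of diameter at most $\gamma$ and to split our family accordingly. We use one classical result.

\begin{lemma}[Kolmogorov--Tikhomirov \cite{KT}]\label{lem:KT}
For $0<\gamma\le1$, a fixed bounded set of $C^{3d}$ functions on a ball in $\RR^d$ can be split into $\exp(O(\gamma^{-1/3}))$ classes of diameter at most $\gamma$.
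\end{lemma}

For a signed measure $\lambda$, let $U_\lambda(x)=\int\norm{x-v}\,d\lambda(v)$. When $\theta=1$, the next lemma is an estimate of the kind proved by Birman and Solomyak \cite{BS}. We give a proof because we need the dependence on $\theta$.

\begin{lemma}\label{lem:measures}
Let $\eps\le\theta^d$, and fix a line $L$. The functions $U_\lambda$, where $\lambda$ has total variation at most $1$ and is supported on $\{v\in3B:\dist(v,L)\le5\theta\}$, can be split into $e^{O(m)}$ classes of diameter $O(\eps)$.
\end{lemma}

\begin{proof}
Put $\ell=m\eps$, so that $\ell\le\theta$ and $m=\theta\ell^{-d}$. Take a smooth $\chi$ that equals $1$ on $B$ and vanishes outside $2B$. The function $\Phi(x)=\norm x(\chi(x)-\chi(2x))$ is smooth and compactly supported, and $\norm x=\sum_rr\Phi(x/r)$ on $4B$, where $r$ runs through $4,2,1,1/2,\dots$. Hence
\[
U_\lambda=\sum_r\sum_QU_Q,\qquad U_Q(x)=r\int_Q\Phi\Bigl(\frac{x-v}{r}\Bigr)\,d\lambda(v).
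\]
Here $Q$ runs through the half-open grid cubes of side $r$ that meet the allowed support. Their number is $N_r\lesssim(\theta+r)r^{-d}$.

Let $a_r=(1+|\log(r/\ell)|)^2$ and $M_r=ra_r/\eps=m(r/\ell)a_r$. At scale $r$, first record the integers $n_Q=\lfloor M_r|\lambda|(Q)\rfloor$. They have sum at most $M_r$, so there are at most $\binom{\lfloor M_r\rfloor+N_r}{N_r}$ options. If $n_Q=0$, then $U_Q=O(r/M_r)$. If $n_Q\ge1$, we rescale $Q$ to the unit cube and use Lemma~\ref{lem:KT} to record $U_Q$ to within $r/M_r$, with $\exp(O(n_Q^{1/3}))$ options. Nothing is recorded when $M_r<1$. The supports of the $U_Q$ at one scale have bounded overlap, so the records determine $U_\lambda$ up to $O(\sum_r\eps/a_r)=O(\eps)$.

For any fixed $\alpha\in[1/3,1)$, the usual estimate for binomial coefficients and H\"older's inequality bound the logarithm of the number of options at scale $r$ by $O(N_r^{1-\alpha}M_r^\alpha)$. If $r\ge\ell$, then $\theta+r\le2\theta r/\ell$, so $N_r\lesssim m\ell/r$. In this case $\alpha=1/3$ gives $O(m(\ell/r)^{1/3}a_r)$. If $r<\ell$, then $N_r\lesssim m(\ell/r)^d$, and $\alpha=(2d+1)/(2d+2)$ gives $O(m(r/\ell)^{1/2}a_r)$. These bounds sum to $O(m)$.
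\end{proof}

The next lemma is the main step. We locate each vantage point only coarsely, and then we apply Lemma~\ref{lem:measures} to the accumulated error.

\begin{lemma}\label{lem:near}
Let $\eps\le\theta^4$ and $1\le p\le m$, and fix a line $L$. The functions $D_W/p$, where $W$ is a $p$-element multiset in $S=\{v\in2B:\dist(v,L)\le4\theta^4\}$, can be split into $O(m/p)^{(d+1)p}$ classes of diameter $O(\eps)$.
\end{lemma}

\begin{proof}
Put $\ell=(\theta/p)^{1/d}$. If $\ell>\theta$, then $d=2$ and $p<1/\theta$. In that case we record each point to within $\eps$, with $O(\theta^4\eps^{-2})=O(m^3/p^3)$ options per point.

Now assume $\ell\le\theta$. Let $\eps_0=\ell/p$ and $\tau=\eps/\eps_0$, so that $\tau^{-d}=(m/p)^{d+1}\ge1$. Cover $S$ by $O(p)$ half-open grid cubes of side $\ell$, and consider these cubes together with all their dyadic descendants. As in a digital search tree, insert the points of $W$ one at a time, assigning each to the largest unoccupied cube that contains it. The occupied cubes form a forest with $p$ nodes. This forest is determined by one bit for each cube of side $\ell$ and $2^d$ bits for each node, so there are $O(1)^p$ possible forests. Record the forest. For each occupied cube $Q$, of side $\ell_Q$, record its point $v_Q$ to within $\tau\ell_Q$. In total there are $O(\tau^{-d})^p$ options.

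Choose a smooth $\varphi$ supported in $B$ that has integral $1$ and vanishing moments of orders $1,\dots,d$. Let $\varphi_r(x)=r^{-d}\varphi(x/r)$ and $E_r=\norm{\cdot}-\norm{\cdot}*\varphi_r$. Since $\nabla E_r=u-u*\varphi_r$, Taylor's theorem gives
\[
\norm{\nabla E_r(x)}\lesssim(1+\norm x/r)^{-d-1}.
\]
Fix one multiset $W'=\{v'_Q\}$ with given records. Any $W$ with the same records satisfies
\begin{equation}\label{eq:split}
\frac{D_W(x)-D_{W'}(x)}{p}=U_\lambda(x)+\frac1p\sum_Q\bigl(E_{\ell_Q}(x-v_Q)-E_{\ell_Q}(x-v'_Q)\bigr),
\end{equation}
where $\lambda$ has density $p^{-1}\sum_Q(\varphi_{\ell_Q}(\cdot-v_Q)-\varphi_{\ell_Q}(\cdot-v'_Q))$. No cube is used twice, so the last term of \eqref{eq:split} is at most a constant times
\[
\frac\tau p\sum_Q\ell_Q\Bigl(1+\frac{\dist(x,Q)}{\ell_Q}\Bigr)^{-d-1}\lesssim\frac\tau p\sum_{i\ge0}2^{-i}\ell\lesssim\eps
\]
in absolute value. The measure $\lambda$ has total variation $O(\tau)$ and is supported within distance $\theta$ of $S$. Also $\eps_0\le\theta^d$ and $(\theta\eps_0^{-d})^{1/(d+1)}=p$. Lemma~\ref{lem:measures}, applied with $\eps_0$, therefore splits the functions $U_\lambda$ into $e^{O(p)}$ classes of diameter $O(\tau\eps_0)=O(\eps)$.
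\end{proof}

We can assign to each $\theta$-flat multiset an \emph{axis} $L$, taken from a fixed list of $O(\theta^{-8})$ lines meeting $B$, so that
\begin{enumerate}
\item[(A1)] all but $O(\theta^4\beta)$ near points lie within $4\theta^4$ of $L$;
\item[(A2)] each far point satisfies $t_j\le\theta^4\beta$ or $t_j\dist(u_j/t_j,L)=O(\theta^4)$.
\end{enumerate}
For $\theta=1$, one line through the origin suffices. For $d=2$, the line $\{x\cdot\nu=a\}$ in the definition of flatness, with $\norm\nu=1$ and $|a|\le1$, has both properties with $3\theta^4$ in place of $4\theta^4$. We then round $\nu$ and $a$ to within $\theta^4/3$.

\begin{lemma}\label{lem:far}
Let $\eps\le\theta^4$ and $6\le k=p+q\le m$. The $\theta$-flat multisets with a given axis, $p$ near points, and $q$ far points can be split into $O(1)^k\theta^{-5}(m/k)^{(d+1)q}$ classes, in each of which $p/\beta$ and $g_V$ vary by $O(\eps)$.
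\end{lemma}

\begin{proof}
Note that $\eps^{-d}=\theta^{-1}k^{d+1}(m/k)^{d+1}$. If $q\le5$, then $\beta\ge p\ge1$, and it suffices to record each $(u_j,t_j)$ to within $\eps$.

Suppose $q>5$. Let $\gamma=\min\{1,k^2\eps\}$ and $s_j=t_j/\beta$. We make the following records to within $\gamma$, cutting the sphere into cells of measure $\Omega(\gamma^{d-1})$. First record $\beta\in(0,2k]$ and $b/\beta\in B$, with $O(k\gamma^{-d-1})$ options. This determines $p/\beta$ up to $O(\gamma)$, since either $p=0$ or $\beta\ge p\ge1$.

Next record $(s_j,u_j)$ for each $j>5$. We claim that there are $O((m/k)^{d+1})$ options for each $j$. The trivial bound $O(\gamma^{-d})$ gives this if $\gamma=1$ or $\theta=1$. Otherwise $d=2$, and we write the axis as $\{x\cdot\nu=a\}$. By (A2), either $s_j\le\theta^4$ or $|u_j\cdot\nu-at_j|=O(\theta^4)$. We have $|at_j|\le1/2$, and the records of $\beta$ and $s_j$ determine $t_j$ up to $O(k\gamma)$. So in the second case $u_j$ is confined to at most two arcs of length $O(\theta^4+k\gamma)$. The number of options is therefore at most a constant times
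\[
\gamma^{-2}\min\{1,\theta^4+k\gamma\}\le\gamma^{-2}\bigl(\theta^4+(k\gamma)^{1/3}\bigr)\le2\theta k^{-3}\eps^{-2}=2(m/k)^3,
\]
as claimed.

Now record $s_1,\dots,s_5$. The identity $p/\beta+\norm{b/\beta}+\sum_js_j=1$ determines their sum up to $O(k\gamma)$, so there are $O(k\gamma^{-4})$ options. Finally record $u_1,\dots,u_5$. Their sum $b-\sum_{j>5}u_j$ is also known up to $O(k\gamma)$. A sum of five independent uniform unit vectors has bounded density, because its characteristic function is $O((1+\norm\xi)^{-5(d-1)/2})$ and hence integrable. So this step has $O((k\gamma)^d\gamma^{-5(d-1)})$ options. Apart from the indices $j>5$, we have used $O(k^{d+2}\gamma^{-5d})$ options. Since $\gamma\ge\eps$, the total is within the stated bound.

Within each resulting class, $g_V$ varies by $O(k\gamma)=O(k^3\eps)$ in $C^{3d}$, and $p/\beta$ varies by $O(k^2\eps)$. By Lemma~\ref{lem:KT}, a further splitting into $e^{O(k)}$ classes reduces both variations to $O(\eps)$.
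\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Record the axis $L$. Let $W_1$ consist of the near points within $4\theta^4$ of $L$, let $W_2$ consist of the other near points, and put $p_i=|W_i|$. Omitting terms with $p_i=0$, we have
\[
f_V=\frac{p_1}\beta\cdot\frac{D_{W_1}}{p_1}+\frac{p_2}\beta\cdot\frac{D_{W_2}}{p_2}+g_V.
\]
We apply the preceding lemmas to $W_1$ with parameters $(\theta,\eps)$ and to $W_2$ with parameters $(1,\theta^{-1/d}\eps)$. Both pairs give the same $m$. The larger error for $W_2$ is harmless because $p_2/\beta=O(\theta^4)$ by (A1).

For (a), use Lemma~\ref{lem:measures} for the first two summands and Lemma~\ref{lem:KT} for $g_V$, and recall that $m\ge\eps^{-1/2}\ge\theta^{-2}$. For (b), record $p_1$ and $p_2$, use Lemmas~\ref{lem:near} and~\ref{lem:far}, and note that $(m/p_i)^{p_i}\le e^k(m/k)^{p_i}$.
\end{proof}

\section{The upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

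After scaling, we may assume that $\mu$ is supported in $B$. For $f\colon B\to\RR$ and $\eps>0$, define
\[
N_i=\bigl|\{j<i:|f(c_i)-f(c_j)|\le3K\eps\}\bigr|,\qquad Z(f,\eps)=\prod_{i=1}^n(1+N_i).
\]

\begin{lemma}\label{lem:insert}
The functions within $K\eps$ of $f$ induce at most $Z(f,\eps)$ orderings of $C$.
\end{lemma}

\begin{proof}
An ordering is determined by specifying, for each $i$, how many of $c_1,\dots,c_{i-1}$ precede $c_i$. All but $N_i$ of these comparisons are decided by $f$.
\end{proof}

To estimate $N_i$, we use the convex sets $S(\tau)=\{x\in B:f_V(x)\le\min_Bf_V+\tau\}$. Let $y\in B$, and put $\eps'=3K\eps$ and $\tau=f_V(y)-\min_Bf_V+\eps'$. Then
\begin{equation}\label{eq:shell}
\vol\{x\in B:|f_V(x)-f_V(y)|\le\eps'\}\le2d\eps'\,\frac{\vol S(\tau)}{\tau}.
\end{equation}
Indeed, the set on the left lies in $S(\tau)$. By convexity, it misses every copy of $S(\tau)$ shrunk about a minimizer by a positive factor less than $1-2\eps'/\tau$.

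\begin{lemma}\label{lem:sublevel}
We have $\vol S(\tau)\lesssim\sqrt\tau$, and if $d\ge3$, then $\vol S(\tau)\lesssim\tau$. If $d=2$ and $V$ is not $\theta$-flat, then $\vol S(\tau)\lesssim\theta^{-12}\tau$.
\end{lemma}

\begin{proof}
We may assume $\tau\le1$. Put $w=(p+\sum_jt_j)/\beta=1-\norm b/\beta$. The function $f_V(x)+b\cdot x/\beta$ is $O(w)$-Lipschitz. If $w$ is below a small constant, then $f_V$ decreases at rate at least $1/2$ in the direction of $b$, so $\vol S(\tau)\lesssim\tau$.

Otherwise, suppose that $S(\tau)$ contains a two-dimensional disk of radius $r$. Within the plane of this disk, the Laplacian of $\norm{x-v}$ is at least $1/\norm{x-v}$ in the sense of distributions. So the Laplacian of $f_V$ on the disk is at least $w/3$. Comparing the value at the center with the mean over the boundary gives $r^2\lesssim\tau$. Thus all semiaxes of the John ellipsoid of $S(\tau)$ except possibly the largest are $O(\sqrt\tau)$, and $\vol S(\tau)\lesssim\tau^{(d-1)/2}$.

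Finally, the second derivative of $\norm{x-v}$ along a line $L$ is at least $\dist(v,L)^2/(1+\norm v)^3$ on $L\cap B$. If $V$ is not $\theta$-flat, then $f_V''\ge\theta^{12}$ along every chord of $B$, so $S(\tau)$ has diameter $O(\theta^{-6}\sqrt\tau)$.
\end{proof}

For $d=2$, let $\cG$ be the event that every convex $S\subseteq B$ contains at most $K'(n\vol S+\log n)$ candidates, where $K'$ is a large constant. Each such $S$ lies in a bounded rectangle of at most twice its area, and hence in a rectangle of area $O(\vol S+1/n)$ from a fixed list of size $n^{O(1)}$. Chernoff's inequality gives $\PP(\cG)=1-o(1)$. The \emph{type} of $V$ is the least power of two $\theta\in[n^{-1/24},1]$ such that $V$ is $\theta$-flat. For $d\ge3$, let $\cG$ be the certain event, and give every $V$ type $1$.

\begin{lemma}\label{lem:Z}
Let $1\le k\le n$ be real, and put $\eps_\theta=\theta^{1/4}k/n^2$. Every finite multiset $V$ of type $\theta$, of any size, satisfies $\EE[Z(f_V,\eps_\theta)1_\cG]\le e^{O(k)}$.
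\end{lemma}

\begin{proof}
Expose the candidates one at a time. It suffices to show that $\EE[N_i\mid c_1,\dots,c_{i-1}]=O(k/n)$ whenever $c_1,\dots,c_{i-1}$ do not already violate $\cG$. For $d\ge3$, this is immediate from \eqref{eq:shell} and Lemma~\ref{lem:sublevel}.

For $d=2$, apply \eqref{eq:shell} to each $y=c_j$ with $j<i$, and round $\tau$ up to a power of two. The conditional expectation is at most a constant times
\begin{equation}\label{eq:dyadic}
\eps_\theta\left(n\sum_\tau\frac{(\vol S(\tau))^2}{\tau}+\log n\sum_\tau\frac{\vol S(\tau)}{\tau}\right),
\end{equation}
where $\tau$ runs through the $O(\log n)$ powers of two between $\eps_\theta$ and a constant. If $\theta$ is not the least available type, then $V$ is not $(\theta/2)$-flat. The terms of the first sum are then $O(\min\{1,\theta^{-24}\tau\})$, so that sum is $O(\log(2/\theta))$. The second sum is $O(\theta^{-12}\log n)=O(\sqrt n\log n)$. If $\theta$ is the least available type, then $\log n\lesssim\log(2/\theta)$. The first sum is again $O(\log(2/\theta))$, and the second is $O(\eps_\theta^{-1/2})=O(n\theta^{-1/8})$. In both cases \eqref{eq:dyadic} is $O(\eps_\theta n\theta^{-1/8}\log(2/\theta))=O(k/n)$.
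\end{proof}

\begin{proposition}\label{prop:upper}
If $1\le k\le k_*$, then $\EE[\psi_k(C)1_\cG]\le O(n^{2d}/k^{2d+1})^k$.
\end{proposition}

\begin{proof}
For $k<28$ we use the bound $\perm_{d,k}(n)=O_{d,k}(n^{2dk})$ of \cite[Lemma~3.1]{ADKZ}. Let $k\ge28$, and put $\Gamma=n^{2d}/k^{2d+1}\ge1$. For each type $\theta$ we have $\eps_\theta\le1/n\le\theta^4$, and the corresponding value $m_\theta$ of $m$ satisfies
\begin{equation}\label{eq:m}
(m_\theta/k)^{d+1}=\theta^{1/2}\Gamma.
\end{equation}
Use Theorem~\ref{thm:entropy} to split the functions $f_V$, for $V$ of size $k$ and type $\theta$, into classes of diameter at most $K\eps_\theta$. The types with $m_\theta\ge k$ produce at most $O(\Gamma)^k\sum_\theta\theta^{k/2-13}=O(\Gamma)^k$ classes. Each remaining type produces $e^{O(k)}$ classes, and there are $O(\log k)$ such types because they satisfy $\theta^{-2}\le m_\theta<k$. Now apply Lemmas~\ref{lem:insert} and~\ref{lem:Z} to one representative of each class.
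\end{proof}

By Markov's inequality, the upper bound in Theorem~\ref{thm:main} fails with probability at most $o(1)+\sum_{k\ge1}O(1/A)^k$. This is less than $\delta/2$ when $A$ and $n$ are large.

\begin{proof}[Proof of Theorem~\ref{thm:smoothed}]
We may assume $6\le k\le n$, by \cite[Lemma~3.1]{ADKZ} and the bound $\psi_k(C)\le n!$. After scaling by $1/2$, the candidates are independent points of $B$ with densities $O(\sigma^{-d})$. Take $\theta=1$ and $\eps=\sigma^{2d}/n^4$, so that $m\ge k$. By \eqref{eq:shell} and Lemma~\ref{lem:sublevel}, every $f_V$ satisfies $\EE[N_i\mid c_1,\dots,c_{i-1}]\lesssim n\sigma^{-d}\sqrt\eps=1/n$. Hence $\EE Z(f_V,\eps)=O(1)$. Theorem~\ref{thm:entropy}(b) gives $O(\eps^{-d})^k$ classes, and Lemma~\ref{lem:insert} finishes the proof.
\end{proof}

\begin{question}\label{q:max}
Is $\perm_{d,k}(n)\le n^{O_d(k)}$ for all $n$ and $k$?
\end{question}

\section{The lower bound in Theorem~\ref{thm:main}: general techniques}\label{sec:lower}

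\subsection{Overview of the proof strategy}
We will prove the following estimate.

\begin{proposition}\label{prop:lower}
If $1\le k\le k_*$, then $\EE[1/\psi_k(C)]\le O(k^{2d+1}/n^{2d})^k$.
\end{proposition}

Markov's inequality then shows that the lower bound in Theorem~\ref{thm:main} fails with probability at most $\sum_{k\ge1}O(1/A)^k<\delta/2$, which completes the proof of that theorem.

We do not construct the orderings. Instead, we choose two $k$-tuples $V,V'$ from a suitable distribution, independently of each other and of $C$, and show that they rarely witness the same ordering. The function $D_V$ is analytic and nonconstant on the connected set $\RR^d\setminus V$, so ties have probability zero. The Cauchy--Schwarz inequality, applied for each $C$, gives
\begin{equation}\label{eq:collision}
\EE[1/\psi_k(C)]\le\PP\bigl(\Sigma_V^C=\Sigma_{V'}^C\bigr).
\end{equation}
We first show that the two orderings are unlikely to agree if $D_{V'}$ varies along the level sets of $D_V$. We then show that this variation detects all $dk$ coordinates of $V'-V$. For bounded $k$, this follows from compactness. For large $k$, we use finite differences near each vantage point that nearly cancel the effect of all the others.

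\subsection{Inverted pairs}
Let $P=I\times Q\subseteq\RR\times\RR^{d-1}$ be a box. A \emph{chart} for a function $f$ is a continuous map $X\colon P\to\RR^d$ such that $f(X(t,z))-t$ is constant. Let $\nu_X$ be the image under $X$ of the uniform probability measure on $P$.

\begin{lemma}\label{lem:inversion}
Let $f,g\colon\RR^d\to\RR$ be continuous, and let $X_1,\dots,X_s$ be charts for $f$ on $P$. Suppose that $\mu\ge a\sum_i\nu_{X_i}$ for some $a>0$, and that each $G_i=g\circ X_i$ is $M$-Lipschitz in $t$. Then $f$ and $g$ induce the same ordering of $C$ with probability at most
\[
2\exp\left(-\gamma n\sum_{i=1}^s\EE_{t,z,z'}\min\Bigl\{1,\frac{n|G_i(t,z)-G_i(t,z')|}{|I|}\Bigr\}\right),
\]
where $\gamma=\gamma(a,M)>0$, and $t\in I$ and $z,z'\in Q$ are independent and uniform.
\end{lemma}

\begin{proof}
Call two points \emph{inverted} if $f$ and $g$ order them oppositely. A Poisson variable of mean $n/2$ is at most $n$ with probability at least $1/2$. So the probability in question is at most twice the probability that a Poisson process of intensity $n\mu/2$ has no inverted pair. This process contains the images under $X_1,\dots,X_s$ of independent uniform Poisson processes on $P$, each with $an/2$ points on average.

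Cut $I$ into $n$ equal intervals $J$. Independently for each $i$ and $J$, with probability depending only on $a$, the $i$th process has exactly two points in $J\times Q$. Given this event, the two points $(t,z)$ and $(t',z')$ are independent and uniform. Let $\Delta=G_i(t,z)-G_i(t,z')$. If $t'-t$ lies strictly between $0$ and $\Delta/M$, then their images are inverted. Exchanging $z$ and $z'$ changes the sign of $\Delta$, and $t$ is at distance at least $|J|/2$ from one end of $J$. Hence the conditional probability of an inversion is at least $\frac12\EE\min\{\frac12,|\Delta|/(M|J|)\}$. Multiplying the probabilities of no inversion over all $i$ and $J$ proves the lemma.
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}: bounded $k$}\label{sec:bounded}

In this section $k$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Proposition~\ref{prop:lower} for fixed $k$]
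Fix a tuple $V^0=(v_1,\dots,v_k)$ of distinct points, and put $F=D_{V^0}$. Inside the ball where the density of $\mu$ is bounded below, choose a point outside $V^0$ at which $\nabla F\neq0$. Near this point, the implicit function theorem gives charts $X_V$ for $D_V$ on a common box $P$. They are diffeomorphisms onto their images and depend smoothly on $V$ near $V^0$. For $V,V'$ near $V^0$, Lemma~\ref{lem:inversion} applies to $D_V$ and $D_{V'}$ with uniform constants.

Let $\mathbf a=(a_1,\dots,a_k)\in(\RR^d)^k$ be nonzero. The derivative of $V\mapsto D_V(x)$ at $V^0$ in the direction $-\mathbf a$ is $H(x)=\sum_ja_j\cdot u(x-v_j)$. We claim that $H(X_{V^0}(t,z))$ is not a function of $t$ alone. Otherwise $\nabla H\wedge\nabla F$ vanishes on an open set, and hence on all of $\RR^d\setminus V^0$ by analyticity. Take $x=v_j+r\omega$ with $\norm\omega=1$, and let $r\to0$. Then
\[
r\nabla H(x)\to a_j-(a_j\cdot\omega)\omega,\qquad\nabla F(x)\to\omega+\sum_{i\ne j}u(v_j-v_i).
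\]
The first limit is orthogonal to $\omega$, while for a dense set of $\omega$ the second is not. Their wedge product is zero, so the first limit vanishes for all $\omega$. Thus $a_j=0$ for every $j$, a contradiction.

Consider $\Delta=D_{V'}(X_V(t,z))-D_{V'}(X_V(t,z'))$, which vanishes when $V'=V$. By the claim, for each unit vector $\mathbf a$ there is a triple $(t,z,z')$ at which the derivative of $\Delta$ with respect to $V'$ in the direction $\mathbf a$ is nonzero at $V=V'=V^0$. This derivative keeps its sign and stays bounded away from zero under small changes of $\mathbf a$, $V$, $V'$, and the triple. By compactness of the unit sphere, there is a ball $\mathcal B\subseteq\RR^{dk}$ about $V^0$ with the following property: for all $V,V'\in\mathcal B$, we have $|\Delta|=\Omega(\norm{V-V'})$ on a set of triples of measure $\Omega(1)$.

Choose $V,V'$ uniformly from $\mathcal B$. By Lemma~\ref{lem:inversion}, the right side of \eqref{eq:collision} is at most
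\[
2\,\EE\exp\bigl(-\Omega(\min\{n,n^2\norm{V-V'}\})\bigr)=O(n^{-2dk}).\qedhere
\]
\end{proof}

\section{The lower bound in Theorem~\ref{thm:main}: large $k$}\label{sec:large}

It remains to prove Proposition~\ref{prop:lower} for $k\ge k_0$, where $k_0=k_0(d)$ is a constant of our choice.

\subsection{Detecting one vantage point}
For a function $\phi$ on $\RR^{d-1}$, define
\[
\Delta_y\phi(z)=\sum_{l=0}^{d+1}(-1)^l\binom{d+1}{l}\phi(z+ly).
\]
For $\sigma\in\RR^{d-1}$, let $u_\sigma(z)=u(1+\sigma\cdot z,\,z)\in\RR^d$.

\begin{lemma}\label{lem:tests}
There is $R=R(d)$ with the following property. Whenever $\norm\sigma\le20$, there are $z_1,\dots,z_d,y_1,\dots,y_d\in\RR^{d-1}$ with $\norm{z_a}+(d+1)\norm{y_a}\le R$ such that the $d\times d$ matrix with rows $\Delta_{y_a}u_\sigma(z_a)$ has an inverse of norm at most $R$.
\end{lemma}

\begin{proof}
By continuity and compactness, it suffices to show that for each $\sigma$ the vectors $\Delta_yu_\sigma(z)$ span $\RR^d$. Suppose they are all orthogonal to $v$. For all $z$ and $y$, the function $l\mapsto v\cdot u_\sigma(z+ly)$ is then a bounded polynomial on $\mathbb Z$, so it is constant. Hence there is a constant $\gamma$ such that $v\cdot x=\gamma\norm x$ on the hyperplane $\{(1+\sigma\cdot z,z)\}$. The norm is not affine on this hyperplane, so $\gamma=0$. The hyperplane spans $\RR^d$, so $v=0$.
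\end{proof}

\subsection{The construction}
We will choose a small $\zeta>0$, a large $\Lambda$, and then a large $k_0$, all depending only on $d$. Until they are chosen, implied constants do not depend on them. The notation $o(1)$ refers to $k\to\infty$ and is uniform in $V$ and $V'$.

Let $\eta=1/(1000d)$ and $\rho=K_1\Lambda k^{1/d}$, where $K_1=K_1(d)$ is large. After a similarity, we may assume that $\mu$ has density $\Omega(\rho^{-d})$ on $2\rho B$. Take unit vectors $e_1,e_2,e_3$ with sum zero. Choose \emph{sites} $w_1,\dots,w_k$ at mutual distances at least $\Lambda$, forming three clusters of at most $0.35k$ sites each, with the $i$th cluster within $\eta\rho/4$ of $\rho e_i$. Let $V$ and $V'$ be independent and uniform in the convex set
\[
\mathcal B=\prod_{j=1}^k(w_j+\zeta B).
\]
Comparing volumes shows that for each $j$,
\begin{equation}\label{eq:packing}
\sum_{l\ne j}\norm{w_l-w_j}^{-s}\lesssim
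\begin{cases}
k\rho^{-s}\log k&\text{if }1\le s\le d,\\
\Lambda^{-d-1}&\text{if }s=d+1.
\end{cases}
\end{equation}

From now on we fix $V$ and put $f=D_V/k$, which is $1$-Lipschitz. The purpose of using three clusters is to keep the minimum of $f$ away from all the sites. Let $B_i$ be the ball of radius $\rho/10$ about $\rho e_i$. On $B_i$ we use orthonormal coordinates with origin $\rho e_i$ and first axis $e_i$. If $x\in B_i$ and $v$ lies in one of the other two balls, then $(x-v)\cdot e_i\ge1.3\rho$ and $\norm{x-v}\le2\rho$. Hence
\[
\partial_1f\ge0.65^2-0.35>1/20\qquad\text{on }B_i\setminus V.
\]
So for each $(t,z)$ in the box $P=[-\eta\rho,\eta\rho]^d$, there is a unique point $X_i(t,z)=(\xi(t,z),z)\in B_i$ at which $f=f(\rho e_i)+t$. The function $\xi$ is $20$-Lipschitz in each of $t$ and $z$. The chart $X_i$ is bi-Lipschitz with Jacobian $1/\partial_1f\ge1$, so $\mu\ge\Omega(1)\sum_i\nu_{X_i}$. Thus Lemma~\ref{lem:inversion} applies to $f$ and $g=D_{V'}/k$ with constants independent of $k$.

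Consider a site $w_j$ in the $i$th cluster. Let $\pi_j=X_i^{-1}(w_j+e_i)$, and define its \emph{window} to be
\[
P_j=\pi_j+\{(t,z):|t|\le\zeta,\ \norm z\le R+1\}\subseteq P.
\]
The set $X_i(P_j)$ lies in a ball of radius $O(1)$ about $w_j$. If $\Lambda$ is large, the windows of the sites in one cluster are therefore disjoint. On this ball, $\nabla f$ varies by $o(1)$: the point $v_j$ contributes a vector of length $1/k$, and the Hessian of the remaining terms is $o(1)$ by \eqref{eq:packing}. Consequently there is $\sigma_j$ with $\norm{\sigma_j}\le20$ such that, throughout the window,
\begin{equation}\label{eq:plane}
X_i(\pi_j+(t,z))-w_j=(1+\sigma_j\cdot z,\,z)+O(\zeta)+o(1).
\end{equation}
In particular, $X_i(P_j)$ has distance at least $1/30$ from $w_j+\zeta B$ when $\zeta$ is small and $k$ is large.

Apply Lemma~\ref{lem:tests} to $\sigma_j$, obtaining vectors $z_a,y_a$ and a matrix $A_j$. For $\omega\in\zeta B$, put
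\[
\phi(z)=D_{V'}\bigl(X_i(\pi_j+\omega+(0,z))\bigr),\qquad T_j^\omega(V')=-A_j^{-1}\bigl(\Delta_{y_a}\phi(z_a)\bigr)_{a=1}^d\in\RR^d.
\]
The points at which $D_{V'}$ is evaluated lie on one level set of $D_V$, so $T_j^\omega(V)=0$.

\begin{lemma}\label{lem:injective}
For suitable $\zeta,\Lambda,k_0$ and every $\omega\in\zeta B$, the map $T^\omega=(T_1^\omega,\dots,T_k^\omega)$ is injective on $\mathcal B$, takes values in $B^k$, and has Jacobian determinant at least $2^{-dk}$ in absolute value.
\end{lemma}

\begin{proof}
The gradient of $D_{V'}(x)$ with respect to $v'_l$ is $-u(x-v'_l)$. By \eqref{eq:plane}, the block $\partial T_j^\omega/\partial v'_j$ therefore differs from the identity by $O(\zeta)+o(1)$.

We now bound the other blocks. Put $\rho_0=\rho/\log k$. For $2\le s\le d+1$ and large $k$, \eqref{eq:packing} shows that the derivatives of $f$ of order $s$ on $X_i(P_j)$ are
\[
O(1/k+\rho^{1-s}\log k)=O(\rho_0^{1-s}).
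\]
Since $\partial_1f\ge1/20$, implicit differentiation shows that the derivatives of $X_i$ of order $s$ on $P_j$ are also $O(\rho_0^{1-s})$. By the chain rule, for $l\ne j$ the derivatives of order $d+1$ of $u(X_i(\cdot)-v'_l)$ on $P_j$ are
\[
O\left(\sum_{s=1}^{d+1}\norm{w_l-w_j}^{-s}\rho_0^{\,s-d-1}\right).
\]
Each $\Delta_{y_a}$ is a difference of order $d+1$ with bounded step, so the same bound holds for $\partial T_j^\omega/\partial v'_l$. Summing with \eqref{eq:packing}, we obtain
\[
\sum_{l\ne j}\norm{\partial T_j^\omega/\partial v'_l}\lesssim\Lambda^{-d-1}+k\rho^{-d-1}(\log k)^{d+1}=\Lambda^{-d-1}+o(1).
\]

We may thus choose $\zeta,\Lambda,k_0$ so that the derivative of $T^\omega$ is everywhere within $1/2$ of the identity, in the operator norm induced by the norm $\max_j\norm{x_j}$ on $(\RR^d)^k$. Since $\mathcal B$ is convex, $T^\omega$ is injective and $\norm{T_j^\omega}\le3\zeta\le1$. Every eigenvalue of the derivative has modulus at least $1/2$, which bounds the determinant.
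\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower} for $k\ge k_0$]
Fix $\zeta,\Lambda,k_0$ as above, so that $\vol P=\Theta(\rho^d)=\Theta(k)$. Let $G_i=g\circ X_i$. The coefficients of $\Delta_y$ sum to zero. So for every $z'$, the quantity $\norm{T_j^\omega(V')}/k$ is at most a constant times a sum of $O(1)$ terms $|G_i(t,z)-G_i(t,z')|$, where $(t,z)=\pi_j+\omega+(0,z_a+ly_a)\in P_j$. Truncating at $1$ and averaging over $\omega\in\zeta B$ gives
\[
\EE_\omega\min\Bigl\{1,\frac{n\norm{T_j^\omega(V')}}{k\rho}\Bigr\}\lesssim\int_{P_j}\min\Bigl\{1,\frac{n|G_i(t,z)-G_i(t,z')|}{\rho}\Bigr\}\,dt\,dz.
\]
Sum over $j$, using the disjointness of the windows, and average over $z'$. Lemma~\ref{lem:inversion} and Jensen's inequality then give a constant $\gamma>0$ such that
\[
\PP\bigl(\Sigma_V^C=\Sigma_{V'}^C\mid V,V'\bigr)\le2\,\EE_\omega\prod_{j=1}^k\exp\left(-\frac{\gamma n}{k}\min\Bigl\{1,\frac{n\norm{T_j^\omega(V')}}{k\rho}\Bigr\}\right).
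\]
Now average over $V'$. For each $\omega$, Lemma~\ref{lem:injective} lets us use $T^\omega(V')$ as the variable of integration at the cost of a factor $O(1)^k$. The integral then factors, and
\[
\PP\bigl(\Sigma_V^C=\Sigma_{V'}^C\mid V\bigr)\le O\left(\int_B\bigl(e^{-\gamma n/k}+e^{-\gamma n^2\norm y/(k^2\rho)}\bigr)\,dy\right)^k\le O\left(e^{-\gamma n/k}+\frac{k^{2d}\rho^d}{n^{2d}}\right)^k.
\]
Since $n/k\ge n^{1/(2d+1)}$, we have $e^{-\gamma n/k}=O(n^{-2d})$. As $\rho^d=\Theta(k)$, the proposition follows from \eqref{eq:collision}.
\end{proof}

\section{Unlimited vantage points}\label{sec:unlimited}

We again assume that $\mu$ is supported in $B$. Take $k=k_*$ in Lemma~\ref{lem:Z}. Then \eqref{eq:m} gives $m_\theta\le k_*$ for each of the $O(\log n)$ types. By Theorem~\ref{thm:entropy}(a), there is a list $\mathcal L$ of $e^{O(k_*)}$ pairs $(f,\eps)$ such that each $f_V$, with $V$ of any size, lies within $K\eps$ of $f$ for some pair in the list. In each pair, $f$ comes from a multiset of some type $\theta$, and $\eps=\eps_\theta\ge n^{-2}$. By Lemma~\ref{lem:Z} and Markov's inequality, with probability $1-o(1)$ we have
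\begin{equation}\label{eq:total}
\sum_{(f,\eps)\in\mathcal L}Z(f,\eps)\le e^{O(k_*)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unlimited}]
The upper bound follows from \eqref{eq:total} and Lemma~\ref{lem:insert}.

For the lower bound, note that $\Psi_k(C)\subseteq\Psi_{k+s}(C)$ for every $s\ge2$. Indeed, take unit vectors $u_1,\dots,u_s$ with sum zero. By \eqref{eq:far}, adding the vantage points $u_j/t$ changes $D_V$ on $B$ by a constant plus $O(st)$, and this preserves the ordering when $t$ is small.

Now put $k_1=\lfloor ak_*/2\rfloor$. If $a$ is small, then Proposition~\ref{prop:lower} gives $\EE[1/\psi_{k_1}(C)]\le e^{-4k_1}$. With probability $1-o(1)$, we therefore have $\psi_{k_1}(C)\ge e^{3k_1}\ge e^{ak_*}$. For large $n$, every $k\ge ak_*$ is at least $k_1+2$, so the same bound holds for $\psi_k(C)$.
\end{proof}

Reversing a protrusive ordering gives a \emph{peeling sequence}, in which each step removes a vertex of the convex hull of the remaining points \cite{DT}. There are at least two choices at every step but the last, so every $n$-element set has at least $2^{n-1}$ protrusive orderings. For a random set, with probability $1-o(1)$, the fraction of these that are witnessed is thus at most $2^{-n+o(n)}$.

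By Carath\'eodory's theorem for cones, every ordering in $\Psi(C)$ has a witness with at most $n-1$ distinct points when $n\ge2$. Random sets need far fewer.

\begin{theorem}\label{thm:support}
With probability $1-o(1)$, every witnessed ordering of a random set is witnessed by a multiset with $O(k_*)$ distinct points.
\end{theorem}

\begin{proof}
Assume \eqref{eq:total}. Fix an ordering in $\Psi(C)$, and let $v_1,\dots,v_s$ be the distinct points of a witness, with $s$ minimal. For a probability vector $\lambda\in\RR^s$, call the increments of $\sum_j\lambda_j\norm{x-v_j}$ between consecutive candidates in this ordering its \emph{gaps}. For small $\gamma>0$, the probability vectors with all gaps at least $\gamma$ form a nonempty polytope. No point of this polytope has a zero coordinate, since rational approximation would give a witness with fewer distinct points. So a vertex of the polytope has at least $s-1$ gaps equal to $\gamma$.

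A nearby rational vector gives a multiset $V$ for which $s-1$ gaps of $D_V/|V|$ lie in $(0,2\gamma)$. We have $\beta/|V|\ge\min_j(1+\norm{v_j})^{-1}$, so the corresponding increments of $f_V$ are less than $n^{-2}$ if $\gamma$ is small enough. Among these pairs of consecutive candidates, at least $(s-1)/2$ are pairwise disjoint. Choose $(f,\eps)\in\mathcal L$ with $f$ within $K\eps$ of $f_V$. The values of $f$ on each of the disjoint pairs differ by at most $3K\eps$, so $Z(f,\eps)\ge2^{(s-1)/2}$. Now \eqref{eq:total} gives $s=O(k_*)$.
\end{proof}

\begin{question}
For a random set $C$, does $k_*^{-1}\log|\Psi(C)|$ converge in probability?
\end{question}

\begin{thebibliography}{99}

\bibitem{ADKZ} N. Alon, C. Defant, N. Kravitz, and D. G. Zhu, \emph{Ordering candidates via vantage points}, arXiv:2308.05208.

\bibitem{Be} A. Beker, \emph{A protrusive ordering of 5 points not witnessed by any finite multiset}, arXiv:2309.12809.

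\bibitem{BK} G. Binyamini, A. Kiro, A. Logunov, D. Novikov, and D. Zakharov, \emph{Estimating the number of real zeros of linear combinations of radicals of polynomials}, arXiv:2609.02871.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. \textbf{73} (1967), 331--355.

\bibitem{CC} A. Carbonero, B. A. Castellano, G. Gordon, C. Kulick, B. Ohlinger, and K. Schmitz, \emph{Permutations of point sets in $\RR^d$}, arXiv:2106.14140.

\bibitem{DT} A. Dumitrescu and G. T\'oth, \emph{Peeling sequences}, arXiv:2211.05968.

\bibitem{GT} I. J. Good and T. N. Tideman, \emph{Stirling numbers and a geometric structure from voting theory}, J. Combin. Theory Ser. A \textbf{23} (1977), 34--45.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

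\bibitem{ST} D. A. Spielman and S.-H. Teng, \emph{Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time}, J. ACM \textbf{51} (2004), 385--463.

\bibitem{Wa} H. E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\bibitem{Za} T. Zaslavsky, \emph{Perpendicular dissections of space}, Discrete Comput. Geom. \textbf{27} (2002), 303--351.

\end{thebibliography}

\end{document}
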